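\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\DR}{\mathrm{DR}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\kk}{\mathbf k}
\newcommand{\V}{\hat{\mathcal V}}
\newcommand{\W}{\hat{\mathcal W}}
\newcommand{\M}{\hat{\mathcal M}}
\newcommand{\Stab}{\mathsf{Stab}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
{\theoremstyle{definition} \newtheorem{defn}[thm]{Definition}}
\numberwithin{equation}{subsection}


\begin{document}

\baselineskip 16pt

\title[A short proof of the equality of stabilizer bitorsors]{A short proof that the module and
algebra harmonic coproducts have the same stabilizer bitorsor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Enriquez and Furusho attached a ``module'' and an ``algebra'' stabilizer bitorsor to the harmonic
coproducts of double shuffle theory, and proved that the two coincide. We give a short proof of this
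theorem. The two stabilizer conditions differ only by the group-likeness of one series. We obtain this
group-likeness by writing the algebra condition on the generator $y_{2n}$ and removing a final letter $y_n$ from
both tensor factors. The argument takes place in the groups, and it treats the de Rham group, the Betti group and the
torsor between them at once. It uses neither Lie algebras nor the identification of the module stabilizer with
Racinet's group.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
{\footnotesize \tableofcontents}

\section{Introduction}

A product of two multiple zeta values
$$
\zeta(n_1,\ldots,n_s)=\sum_{k_1>\cdots>k_s>0}k_1^{-n_1}\cdots k_s^{-n_s}\qquad(n_1\geq2,\ n_2,\ldots,n_s\geq1)
$$
can be expanded using either series or iterated integrals. Comparing the two expansions leads to the double shuffle
and regularization relations (\cite{R,IKZ}). Racinet encoded the series expansion in the harmonic coproduct, and
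showed that the solutions of these relations form a torsor (\cite{R}). By a theorem of Furusho (\cite{F}), this
torsor contains that of Drinfeld's associators (\cite{Dr}).

In \cite{EF0,EF1,EF2,EF3}, Enriquez and Furusho recast this theory in terms of stabilizers, building in part on ideas of
Deligne and Terasoma (\cite{DT}). They distinguish an algebra coproduct $\hat\Delta^{\mathcal W,\omega}$ from a
module coproduct $\hat\Delta^{\mathcal M,\omega}$, each of which has a de Rham version ($\omega=\DR$) and a Betti
version ($\omega=\B$). For $\mathcal X\in\{\mathcal W,\mathcal M\}$ and a commutative $\mathbb Q$-algebra $\kk$, they
obtain a bitorsor $\Stab(\hat\Delta^{\mathcal X,\DR/\B})(\kk)$ under the groups
$\Stab(\hat\Delta^{\mathcal X,\DR})(\kk)$ and $\Stab(\hat\Delta^{\mathcal X,\B})(\kk)$. Up to conditions in degrees 1
and 2, the module bitorsor is Racinet's torsor. It is contained in the algebra bitorsor (\cite{EF2}, Theorem 3.1),
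and Yaddaden extended the inclusion of de Rham groups to the setting of a finite abelian group (\cite{Y}).

The purpose of this paper is to give a short proof of the main result of \cite{EF4}:

\begin{thm}[see Theorem \ref{thm:main}]
For every commutative $\mathbb Q$-algebra $\kk$, the bitorsors $\Stab(\hat\Delta^{\mathcal M,\DR/\B})(\kk)$ and
$\Stab(\hat\Delta^{\mathcal W,\DR/\B})(\kk)$ coincide.
\end{thm}

The proof in \cite{EF4} passes from bitorsors to groups, and from groups to graded Lie algebras. It factors the
infinitesimal action on the algebra coproduct into three linear maps and computes the kernel of the middle one. It then
applies Theorem 3.10 of \cite{EF0}, which identifies the module stabilizer Lie algebra with Racinet's Lie
algebra up to degree 1, and settles degree 2 by a separate computation.

Our proof runs as follows. An element of the ambient bitorsor acts on the algebra by an automorphism $\alpha$.
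It acts on the module, which is free of rank one, by $w\mapsto\alpha(w)\varphi$ for a certain series $\varphi$.
The whole problem is therefore to show that $\varphi$ is group-like whenever $\alpha$ respects the coproducts. In
that case, the images $z_m$ of the generators $y_m$, suitably rescaled, satisfy
$$
\Delta(z_{2n})=\sum_{i=0}^{2n}z_i\otimes z_{2n-i}.
$$
Let $\partial_n$ be the operator which removes a final letter $y_n$, and apply $\partial_n\otimes\partial_n$ to this
identity. In degrees $<n$, the left side becomes $\Delta(\varphi)$ and the right side becomes $\varphi\otimes\varphi$
(Lemma \ref{lem:key} and Proposition \ref{prop:key}). A change of variables gives the Betti coproduct the same form as the
de Rham one (Lemma \ref{lem:coord}), so this one computation covers all three components of the bitorsor.

The operators $\partial_n$, and the idea of applying their tensor products at the index $2n$ for large $n$, are
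taken from \cite{EF4}, \S\S5.1--5.2, where they enter the kernel computation. Proposition \ref{prop:key} is a
group counterpart of Proposition 6.1 of that paper. What is new here is that these operators can be applied
directly to the nonlinear stabilizer equation, and that the outcome already implies the theorem. From earlier work we
use only the definitions, which are recalled in \S\ref{sect:stab}.

\medskip
{\bf Notation.} Throughout, $\kk$ is a commutative $\mathbb Q$-algebra. Linear maps between modules of formal series
are continuous, and tensor products of such modules are completed with respect to the total degree.

\section{A group-likeness criterion for the harmonic coproduct}\label{sect:crit}

This section contains the only computation of the paper. We set up the notation in \S\ref{sect:not}, prove two
congruences for the operators $\partial_n$ in \S\ref{sect:cong}, and deduce the criterion in \S\ref{sect:grouplike}.

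\subsection{The algebra $\W$ and the coproduct $\Delta$}\label{sect:not}

Let $\V:=\kk\langle\langle x_0,x_1\rangle\rangle$, where $x_0$ and $x_1$ have degree 1. Let $\epsilon:\V\to\kk$ be
the constant term, and let $\V_1:=\epsilon^{-1}(1)$, which is a group under multiplication. Put
$\W:=\kk\oplus\V x_1$. This is a subalgebra of $\V$, and $\V=\W\oplus\V x_0$. The corresponding projection
$\pi:\V\to\W$ is a morphism of left $\W$-modules.

Set $y_0:=1$ and $y_n:=x_0^{n-1}x_1$ for $n\geq1$. A {\it $Y$-word} is a possibly empty product of the letters
$y_1,y_2,\ldots$. Every word in $x_0,x_1$ which does not end in $x_0$ is a $Y$-word in exactly one way, so $\W$ is
topologically free on these letters. The harmonic coproduct is the algebra morphism $\Delta:\W\to\W^{\otimes2}$
given by
\begin{equation}\label{eq:Delta}
\Delta(y_m)=\sum_{i=0}^m y_i\otimes y_{m-i}\qquad(m\geq1).
\end{equation}
It preserves the degree.

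\subsection{The operators $\partial_n$}\label{sect:cong}

For $n\geq1$, define a linear endomorphism $\partial_n$ of $\W$ by $\partial_n(1)=0$ and
$\partial_n(ay_m)=\delta_{mn}a$, where $a$ is a $Y$-word and $m\geq1$. It lowers the degree by $n$. For elements of $\W$
or of $\W^{\otimes2}$, we write $f\equiv_n f'$ if $f$ and $f'$ agree in all degrees $<n$.

\begin{lem}\label{lem:key}
Let $n\geq1$ and $u,v\in\V$. Then:

(a) $\partial_n(u\,x_0^{n-1}\,v\,x_1)\equiv_n\epsilon(v)\,\pi(u)$;

(b) $(\partial_n\otimes\partial_n)\circ\Delta(u\,x_0^{2n-1}\,v\,x_1)\equiv_n\epsilon(v)\,\Delta(\pi(u))$.
\end{lem}

\begin{proof}
By bilinearity and continuity, we may take $u$ and $v$ to be words in $x_0,x_1$. Both sides of (a) and (b) are then
homogeneous of degree $\deg u+\deg v$, so we may assume that $\deg u+\deg v<n$.

Write $u=ax_0^r$ and $vx_1=x_0^sx_1b$, where $a,b$ are $Y$-words and $r,s\geq0$. Then $a$ and $b$ have degree $<n$, and
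$$
u\,x_0^{N-1}\,v\,x_1=a\,y_{N+r+s}\,b\qquad(N\geq1).
$$
Moreover, $\epsilon(v)\pi(u)$ equals $a$ if $b=1$ and $r=s=0$, and vanishes otherwise.

(a) If $b\neq1$, then the last letter of $b$ has index $<n$, so $\partial_n(ay_{n+r+s}b)=0$. If $b=1$, then
$\partial_n(ay_{n+r+s})=\delta_{r+s,0}\,a$.

(b) By \eqref{eq:Delta},
$$
\Delta(a\,y_{2n+r+s}\,b)=\sum_{p+q=2n+r+s}\Delta(a)\,(y_p\otimes y_q)\,\Delta(b).
$$
Suppose that $b\neq1$. Then $\Delta(b)$ is a sum of tensors $b'\otimes b''$ of $Y$-words of degree $<n$, not both empty.
In each of them, at least one factor ends in a letter of index $<n$. Hence $\partial_n\otimes\partial_n$
annihilates the displayed sum.

Suppose that $b=1$. The element $\Delta(a)$ is a sum of tensors of $Y$-words of degree $<n$. Any such word $c$ satisfies
$\partial_n(cy_p)=\delta_{pn}c$ for all $p\geq0$, the case $p=0$ being due to $\deg c<n$. So only the term $p=q=n$
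contributes, and $\partial_n\otimes\partial_n$ takes the displayed sum to $\delta_{r+s,0}\,\Delta(a)$.
\end{proof}

\subsection{Group-likeness of $\pi(\Phi)$}\label{sect:grouplike}

\begin{prop}\label{prop:key}
Let $\Phi\in\V$, and let $(z_m)_{m\geq0}$ be a sequence in $\W$ such that $z_0=1$ and, for all $m\geq1$,
$$
z_m\in\Phi\,x_0^{m-1}\,\V_1\,x_1\qquad\text{and}\qquad\Delta(z_m)=\sum_{i=0}^mz_i\otimes z_{m-i}.
$$
Then $\varphi:=\pi(\Phi)$ satisfies $\Delta(\varphi)=\varphi\otimes\varphi$.
\end{prop}

\begin{proof}
Fix $n\geq1$. For $i\geq n$, we can write $z_i=\Phi x_0^{n-1}vx_1$ with $v\in x_0^{i-n}\V_1$. Lemma \ref{lem:key} (a) therefore
gives
\begin{equation}\label{eq:dz}
\partial_n(z_n)\equiv_n\varphi,\qquad\partial_n(z_i)\equiv_n0\quad\text{for }i>n.
\end{equation}
It follows that
$$
\Delta(\varphi)\equiv_n(\partial_n\otimes\partial_n)\circ\Delta(z_{2n})
=\sum_{i=0}^{2n}\partial_n(z_i)\otimes\partial_n(z_{2n-i})\equiv_n\varphi\otimes\varphi.
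$$
Here the first congruence is Lemma \ref{lem:key} (b). The second comes from \eqref{eq:dz}, because one of $i$ and $2n-i$
exceeds $n$ unless $i=n$. Since $n$ is arbitrary, $\Delta(\varphi)=\varphi\otimes\varphi$.
\end{proof}

\section{The stabilizer bitorsors}\label{sect:stab}

In \S\ref{sect:cop}, we recall the de Rham and Betti coproducts and check that both are instances of the coproduct of
\S\ref{sect:not}. In \S\ref{sect:def}, we recall the definition of their stabilizers.

\subsection{The de Rham and Betti coproducts}\label{sect:cop}

The de Rham objects of \cite{EF1}, \S1 are
$$
\V=\kk\langle\langle e_0,e_1\rangle\rangle,\qquad\W=\kk\oplus\V e_1,\qquad\M=\V/\V e_0.
$$
Their Betti analogues (\cite{EF1}, \S2) are built from the completed group algebra of the free group on $X_0,X_1$. We
identify them with the de Rham objects by $X_i=\exp(e_i)$; this is the isomorphism $\mathrm{iso}$ of \cite{EF1}, \S3.3.
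We write $\pi:\V\to\W$ for the projection with kernel $\V e_0$, and $\V_1$ for the group of series with constant term 1.

The two sides differ in their algebra coproducts $\hat\Delta^{\mathcal W,\omega}:\W\to\W^{\otimes2}$
(\cite{EF1}, \S\S1.2 and 2.3). Put $w_0^\DR=w_0^\B:=1$ and, for $m\geq1$,
$$
w_m^\DR:=-e_0^{m-1}e_1,\qquad w_m^\B:=X_0^m(1-X_1).
$$
For $\omega\in\{\DR,\B\}$, the map $\hat\Delta^{\mathcal W,\omega}$ is a continuous algebra morphism such that
\begin{equation}\label{eq:w}
\hat\Delta^{\mathcal W,\omega}(w_m^\omega)=\sum_{i=0}^mw_i^\omega\otimes w_{m-i}^\omega\qquad(m\geq1).
\end{equation}
The projection $\pi$ induces an isomorphism of left $\W$-modules $\M\to\W$. By definition, the module coproduct
$\hat\Delta^{\mathcal M,\omega}$ is the transport of $\hat\Delta^{\mathcal W,\omega}$ by this isomorphism.

Define
$$
(x_0^\DR,x_1^\DR):=(e_0,-e_1),\qquad(x_0^\B,x_1^\B):=(X_0-1,\,X_0(1-X_1)).
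$$

\begin{lem}\label{lem:coord}
Let $\omega\in\{\DR,\B\}$.

(a) The elements $x_0^\omega,x_1^\omega$ are free topological generators of $\V$. The objects $\V_1$, $\W$, $\pi$,
$\Delta$ attached to them in \S\ref{sect:not} are the present $\V_1$, $\W$, $\pi$, $\hat\Delta^{\mathcal W,\omega}$.

(b) For $m\geq1$, one has $(x_0^\omega)^{m-1}\,\V_1\,x_1^\omega=-e_0^{m-1}\,\V_1\,e_1$.
\end{lem}

\begin{proof}
The case $\omega=\DR$ is immediate. For $\omega=\B$, we have $x_0^\B=Pe_0=e_0P$ and $x_1^\B=-Qe_1$, where
$$
P:=\frac{\exp(e_0)-1}{e_0}\in\V_1,\qquad Q:=\exp(e_0)\,\frac{\exp(e_1)-1}{e_1}\in\V_1.
$$
This gives (b). It also shows that $x_0^\B,x_1^\B$ are free topological generators and that $\V x_i^\B=\V e_i$
for $i=0,1$. So they define the same filtration as $e_0,e_1$, and the same $\V_1$, $\W$ and $\pi$.

To compare the coproducts, we use a change of variable from \cite{EF3}, \S5. By \eqref{eq:w}, the series
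$$
\sum_{m\geq0}w_m^\B s^m=1+s(1-sX_0)^{-1}x_1^\B
$$
is group-like for $\hat\Delta^{\mathcal W,\B}$. The substitution $s=t/(1+t)$ turns it into $1+t(1-tx_0^\B)^{-1}x_1^\B$,
which is therefore group-like as well. Its coefficient of $t^m$ is $(x_0^\B)^{m-1}x_1^\B$ for $m\geq1$, so
$\hat\Delta^{\mathcal W,\B}$ satisfies \eqref{eq:Delta}.
\end{proof}

\subsection{The stabilizers}\label{sect:def}

Let $\mathcal G(\V)\subset\V_1$ be the set of group-like elements for the coproduct of $\V$ for which $e_0,e_1$ are primitive.
With the above identification, the groups $\mathsf G^\DR(\kk)$ and $\mathsf G^\B(\kk)$ and the bitorsor
$\mathsf G^{\DR,\B}(\kk)$ all have the underlying set $\kk^\times\times\mathcal G(\V)$ (\cite{EF3}, \S2.3). For $(\mu,g)$
in this set, put
$$
\Gamma_g(t):=\exp\Big(\sum_{m\geq1}\frac{(-1)^{m+1}}{m}(g|e_0^{m-1}e_1)\,t^m\Big),\qquad
\Phi:=\Gamma_g(-e_1)^{-1}g\in\V_1,
$$
where $(g|w)$ is the coefficient of the word $w$ in $g$. Let $\alpha$ be the algebra automorphism of $\V$ given by
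\begin{equation}\label{eq:alpha}
\alpha(e_0)=\mu\,\Phi e_0\Phi^{-1},\qquad\alpha(e_1)=\mu\,e_1.
\end{equation}
It preserves $\V_1$ and $\W$. The map $v\mapsto\alpha(v)\Phi$ preserves $\V e_0$, so it induces a linear map
$\sigma:\M\to\M$.

The maps $\alpha|_{\W}$ and $\sigma$ are those denoted ${}^\Gamma\mathrm{aut}^{\mathcal W,(1),\omega}_{(\mu,g)}$ and
${}^\Gamma\mathrm{aut}^{\mathcal M,(10),\omega}_{(\mu,g)}$ in \cite{EF2}, \S1.6 and \cite{EF3}, \S2.2. (There the factor
$\Gamma_g(-e_1)^{-1}$ is kept separate from $g$; since it commutes with $e_1$, it can be absorbed into $\Phi$.)
Viewed as maps from the Betti to the de Rham objects, they are the comparison maps
${}^\Gamma\mathrm{comp}^{\mathcal W,(1)}_{(\mu,g)}$ and ${}^\Gamma\mathrm{comp}^{\mathcal M,(10)}_{(\mu,g)}$
(\cite{EF3}, \S2.4).

\begin{defn}[\cite{EF2}, Definitions 2.16, 2.17, 2.20, 2.21; \cite{EF3}, Definitions 3.5, 3.8]
Let $(\omega,\omega')$ be one of $(\DR,\DR)$, $(\DR,\B)$, $(\B,\B)$. The set
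$\Stab(\hat\Delta^{\mathcal W,\omega/\omega'})(\kk)$ consists of the $(\mu,g)\in\kk^\times\times\mathcal G(\V)$ such that
\begin{equation}\label{eq:W}
\hat\Delta^{\mathcal W,\omega}\circ\alpha=\alpha^{\otimes2}\circ\hat\Delta^{\mathcal W,\omega'}\quad\text{on }\W,
\end{equation}
and the set $\Stab(\hat\Delta^{\mathcal M,\omega/\omega'})(\kk)$ consists of those such that
\begin{equation}\label{eq:M}
\hat\Delta^{\mathcal M,\omega}\circ\sigma=\sigma^{\otimes2}\circ\hat\Delta^{\mathcal M,\omega'}\quad\text{on }\M.
\end{equation}
The superscript $\omega/\omega$ is abbreviated to $\omega$.
\end{defn}

For $\mathcal X\in\{\mathcal W,\mathcal M\}$, the three sets attached to $\mathcal X$ are the left group, the
underlying set and the right group of the corresponding stabilizer bitorsor. Its products and actions are the
restrictions of those of $\mathsf G^{\DR,\B}(\kk)$ (\cite{EF3}, Lemmas 3.6 and 3.9). The equality of the two bitorsors thus amounts to three
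equalities of sets.

\section{Proof of the equalities}

We prove the equality of the bitorsors in \S\ref{sect:bit}, and deduce that of the Lie algebras in \S\ref{sect:lie}.

\subsection{Equality of the stabilizer bitorsors}\label{sect:bit}

\begin{thm}[\cite{EF4}, Theorem 6.7]\label{thm:main}
For every commutative $\mathbb Q$-algebra $\kk$, the module and algebra stabilizer bitorsors coincide. That is:

(a) $\Stab(\hat\Delta^{\mathcal M,\DR})(\kk)=\Stab(\hat\Delta^{\mathcal W,\DR})(\kk)$;

(b) $\Stab(\hat\Delta^{\mathcal M,\DR/\B})(\kk)=\Stab(\hat\Delta^{\mathcal W,\DR/\B})(\kk)$;

(c) $\Stab(\hat\Delta^{\mathcal M,\B})(\kk)=\Stab(\hat\Delta^{\mathcal W,\B})(\kk)$.
\end{thm}

\begin{proof}
Fix $(\omega,\omega')$ and $(\mu,g)$. We have to show that \eqref{eq:W} and \eqref{eq:M} are equivalent. Write
$\Delta:=\hat\Delta^{\mathcal W,\omega}$, $\Delta':=\hat\Delta^{\mathcal W,\omega'}$ and $\varphi:=\pi(\Phi)$.

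Identify $\M$ with $\W$ by means of $\pi$. Then $\sigma(w)=\pi(\alpha(w)\Phi)=\alpha(w)\varphi$ for $w\in\W$, so
\eqref{eq:M} reads
$$
\forall w\in\W,\qquad\Delta(\alpha(w))\cdot\Delta(\varphi)=\alpha^{\otimes2}(\Delta'(w))\cdot(\varphi\otimes\varphi).
$$
The case $w=1$ is $\Delta(\varphi)=\varphi\otimes\varphi$, and $\varphi\otimes\varphi$ is invertible since its constant
term is 1. Hence \eqref{eq:M} holds if and only if both \eqref{eq:W} and $\Delta(\varphi)=\varphi\otimes\varphi$ hold.
This recovers the inclusion of \cite{EF2}.

It remains to deduce $\Delta(\varphi)=\varphi\otimes\varphi$ from \eqref{eq:W}. Put $y'_0:=1$ and
$y'_m:=(x_0^{\omega'})^{m-1}x_1^{\omega'}$ for $m\geq1$, and let $z_m:=\mu^{-m}\alpha(y'_m)$ for $m\geq0$. By Lemma
\ref{lem:coord} (a), the $y'_m$ satisfy \eqref{eq:Delta} with respect to $\Delta'$. So \eqref{eq:W} gives
$$
\Delta(z_m)=\sum_{i=0}^mz_i\otimes z_{m-i}.
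$$
For $m\geq1$, we also have
$$
z_m\in\mu^{-m}\alpha(-e_0^{m-1}\,\V_1\,e_1)=-\Phi\,e_0^{m-1}\,\Phi^{-1}\V_1\,e_1
=\Phi\,(x_0^\omega)^{m-1}\,\V_1\,x_1^\omega,
$$
where the membership comes from Lemma \ref{lem:coord} (b) for $\omega'$, the first equality from \eqref{eq:alpha}, and the
second from $\Phi^{-1}\V_1=\V_1$ and Lemma \ref{lem:coord} (b) for $\omega$. By Lemma \ref{lem:coord} (a), Proposition
\ref{prop:key} applies with the generators $x_0^\omega,x_1^\omega$. It gives $\Delta(\varphi)=\varphi\otimes\varphi$.
\end{proof}

\subsection{Equality of the stabilizer Lie algebras}\label{sect:lie}

Let $\mathfrak{stab}(\hat\Delta^{\mathcal X,\omega})$ be the Lie algebra of the $\mathbb Q$-group scheme
$\kk\mapsto\Stab(\hat\Delta^{\mathcal X,\omega})(\kk)$ (\cite{EF2}, \S3.5 and \cite{EF3}, \S3.8).

\begin{cor}[\cite{EF4}, Theorem 6.6 and Corollary 6.8]
For $\omega\in\{\DR,\B\}$, one has
$\mathfrak{stab}(\hat\Delta^{\mathcal M,\omega})=\mathfrak{stab}(\hat\Delta^{\mathcal W,\omega})$.
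\end{cor}

\begin{proof}
By Theorem \ref{thm:main} (a) and (c), the two subgroup schemes of $\mathsf G^\omega$ have the same points over every
$\kk$, in particular over $\mathbb Q[t]/(t^2)$.
\end{proof}

\end{document}
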